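\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{constru}[thm]{Construction}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}

\title{Large cliques that miss a color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s--Szemer\'edi proved in 1972 that $r^{O(t)}$ vertices force, in any $r$-coloring of the edges of a complete graph, a clique of size $tr$ on which some color is absent. We show that for every fixed $t\geq 3$ the right number of vertices is $\Theta(r^2)$, so the exponent does not grow with $t$. Equivalently, the largest such clique guaranteed in an $r$-coloring of $K_n$ has size $O(r)$ if and only if $n=O(r^2)$.

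For growing $t$ we show that $r^{O(\log t)}e^{O(t\log^2t)}$ vertices suffice. It follows that the logarithm of this Ramsey number is $(t+\log r)^{1+o(1)}$, uniformly in both parameters, where the earlier bounds could differ quadratically. The main tool is an inverse theorem for Tur\'an's bound: a graph whose independence number is close to that bound contains a large, almost complete bipartite graph.
\end{abstract}

\section{Introduction}

A set of vertices in an $r$-edge-colored complete graph \emph{misses a color} if it spans at most $r-1$ of the colors. Let $R(k;r)$ be the least $n$ such that every $r$-coloring of $K_n$ has a set of $k$ vertices that misses a color. For $r=2$ this is the diagonal Ramsey number. The general function goes back to Erd\H{o}s--Hajnal--Rado \cite{ehr}, and it is the case $R(k;r,r-1)$ of the set-coloring Ramsey numbers studied in \cite{acmmm,cfhmsv}. We are concerned with the question of how fast it grows when the number of colors is large.

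All logarithms are natural, and throughout we write $t=k/r$.

\subsection{The Erd\H{o}s--Szemer\'edi bound}

To our knowledge, the best general upper bound is still the following.

\begin{thm}[Erd\H{o}s--Szemer\'edi, \cite{es}]\label{esthm}
There is a constant $K$ such that $R(k;r)\leq r^{Kt}$ for all $r\geq 2$ and $k\geq 3r$.
\end{thm}

From below, affine planes give $R(k;r)>r^2$ and random colorings give $R(k;r)>e^{t/4}$ (see Construction~\ref{lower}). Alon--Erd\H{o}s--Gunderson--Molloy \cite{aegm} studied the inverse function $f(n,r)$, the largest $k$ with $R(k;r)\leq n$. Tur\'an's theorem, applied to the sparsest color, bounds $f(n,r)$ from below. They proved that this bound is asymptotically exact for $r\geq \sqrt n+\Omega(n^{1/3})$, and that it is not for $r\leq(1-\eps)\sqrt n$.

Beyond this range even the order of magnitude was unclear. For $n=r^{100}$, say, Theorem~\ref{esthm} gives only $f(n,r)=\Omega(r)$, which is no better than Tur\'an's theorem up to the constant. Our first result determines the order of $R(k;r)$ for every fixed $t\geq 3$.

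\begin{thm}\label{main1}
There is a constant $K$ such that for all $r\geq 2$ and $k\geq 3r$,
$$r^2<R(k;r)\leq r^2e^{Kt^2\log t}.$$
\end{thm}

In particular $f(n,r)/r\to\infty$ whenever $n/r^2\to\infty$, while affine planes show that $f(n,r)=O(r)$ if $n=O(r^2)$. Our second result has an almost linear function of $t$ in the exponent, at the price of a slowly growing power of $r$.

\begin{thm}\label{main2}
There is a constant $K$ such that for all $r\geq 2$ and $k\geq 3r$,
$$R(k;r)\leq r^{K\log t}e^{Kt\log^2t}.$$
\end{thm}

Together with the two lower bounds this gives an estimate that is uniform in $k$ and $r$.

\begin{cor}\label{cor}
Let $r\geq2$ and $k\geq 3r$, and put $x=k/r+\log r$. Then $x/5\leq\log R(k;r)=O(x\log^2x)$.
\end{cor}

For example, when $k$ is about $r\log r$ the earlier bounds placed $\log R(k;r)$ between the orders $\log r$ and $\log^2r$. Corollary~\ref{cor} shows that the smaller one is correct up to a factor $O((\log\log r)^2)$. We do not close the gap completely. It remains possible that $\log R(k;r)=\Theta(x)$, and once $\log t$ is much larger than $\sqrt{\log r}$, Theorem~\ref{esthm} is stronger than Theorem~\ref{main2}.

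\subsection{Graphs close to Tur\'an's bound}

A set misses a color precisely when it is independent in that color. A graph $G$ on $n$ vertices with maximum degree at most $d$ has $\alpha(G)\geq n/(d+1)$, with equality for disjoint unions of cliques of size $d+1$. We show that if $\alpha(G)$ is within a factor $C$ of this bound, then $G$ still has a very dense piece of size proportional to $d$. The other colors are necessarily sparse on such a piece.

\begin{thm}\label{clique}
Let $C\geq1$, $d>0$ and $0<\eps\leq 1/2$. Let $G$ be an $n$-vertex graph with maximum degree at most $d$ and $\alpha(G)\leq Cn/d$. Then there is a set $Y$ of at least $\eps^{1000C^2}d$ vertices that contains at most $\eps|Y|^2$ ordered pairs of distinct non-adjacent vertices.
\end{thm}

The proof follows Shearer's method \cite{shearer}, in the hard-core form of Davies--Jenssen--Perkins--Roberts \cite{djpr}. The exponent $C^2$ has the same origin as the square root in the bound of Bansal--Gupta--Guruganesh \cite{bgg} for graphs without large cliques. Our main tool says that a dense bipartite piece can be found with a nearly linear exponent.

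\begin{thm}\label{biclique}
There are constants $K_0$ and $C_0\geq 2$ with the following property. Let $C\geq C_0$ and $d\geq e^{K_0C\log^2C}$, and let $G$ be an $n$-vertex graph with maximum degree at most $d$ and $\alpha(G)\leq Cn/d$. Then there are disjoint sets $X,Y$, each of size at least $de^{-K_0C\log^2C}$, such that at most $|X||Y|/C^2$ of the pairs in $X\times Y$ are non-adjacent.
\end{thm}

The proof uses the mean-field free energy of the hard-core model as a potential, and deletes closed neighborhoods while this is cheap. We claim no novelty for this potential; we believe that it is also the starting point of the recent logarithmic independence bound for clique-free graphs \cite{openai}. The main step is to turn a graph in which every deletion is expensive into an almost complete pair. This is done by a second optimization and a form of dependent random choice (see \cite{drc}).

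\section{The proof of Theorem \ref{main1}}

The upper bound follows quickly from Theorem~\ref{clique}.

\begin{proof}[Proof of the upper bound in Theorem \ref{main1}]
Let $n\geq r^2t(4t)^{16000t^2}$, and suppose that in some $r$-coloring of $K_n$ no $k$ vertices miss a color. In the sparsest color, $n'\geq n/2$ vertices have degree at most $d=2n/r$. Let $G$ be the graph of this color on these vertices. Then $\alpha(G)<tr\leq 4tn'/d$.

Theorem~\ref{clique} with $C=4t$ and $\eps=1/(4t)$ gives a set $Y$ with $|Y|\geq 2k$ in which at most $\eps|Y|^2$ ordered pairs have one of the other $r-1$ colors. One of those colors has average degree at most $\eps|Y|/(r-1)\leq |Y|/(2k)$ on $Y$. By Tur\'an's theorem it has an independent set of size at least $|Y|/(1+|Y|/(2k))\geq k$, a contradiction.
\end{proof}

Two well-known colorings give the lower bounds in Theorem~\ref{main1} and Corollary~\ref{cor}.

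\begin{constru}\label{lower}
Let $q$ be a prime with $r\leq q\leq 2r$. Assign colors to the $q+1$ directions of $\mathbb F_q^2$, using each of the $r$ colors, and color each pair of points by its direction. Any $q+1$ points contain a pair in every direction, so $R(k;r)>q^2\geq r^2$ for $k\geq 3r$.

Next color $K_n$ uniformly at random, where $n=\lfloor e^{t/4}\rfloor$. The expected number of $k$-sets that miss a color is at most $rn^ke^{-k(k-1)/(2r)}\leq re^{-t(k-2)/4}<1$. Hence $R(k;r)>e^{t/4}$.
\end{constru}

\begin{proof}[Proof of Theorem \ref{clique}]
Put $\lambda=\eps^{-1000C^2}/d$. If $\lambda\geq1$ then a single vertex will do, so let $\lambda<1$. Suppose that the theorem fails, and put $\delta=\eps/2$. Then
\begin{equation}\label{nonnbrs}
\text{if $|W|\geq1/\lambda$, at least $\delta|W|$ vertices of $W$ have at least $\delta|W|$ non-neighbors in $W$,}
\end{equation}
where a vertex does not count as its own non-neighbor.

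For $W\subseteq V(G)$ let $Z(W)=\sum\lambda^{|I|}$, summed over the independent sets $I\subseteq W$. Let $\mu(W)$ be the mean size of an independent subset of $W$ chosen with probability $\lambda^{|I|}/Z(W)$. Choose $I$ in this way for $W=V(G)$. Since
$$\sum_x\big(\E|I\cap N(x)|+d\,\P(x\in I)\big)\leq 2d\alpha(G)\leq 2Cn,$$
there is a vertex $x$ whose summand is at most $2C$.

Condition on $I\setminus N[x]$, and let $W$ be the set of vertices in $N(x)$ that have no neighbor in $I\setminus N[x]$. The conditional value of the summand is $(Z(W)\mu(W)+d\lambda)/(Z(W)+\lambda)$. As $\lambda<1\leq Z(W)$, some outcome $W$ satisfies
\begin{equation}\label{outcome}
\mu(W)+\frac{d\lambda}{Z(W)}\leq 4C.
\end{equation}
Write $y=\lambda|W|$ and $a=\lceil 8C\rceil\leq 9C$. By Markov's inequality, the sets of size at most $a$ account for at least half of $Z(W)$, so
\begin{equation}\label{Zupper}
Z(W)\leq 2\sum_{i\leq a}\frac{y^i}{i!}\leq 6\max\{1,y\}^a.
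\end{equation}

We claim that $y\leq\delta^{-5a}$. We may assume that $y\geq\delta^{-2a}$. Apply \eqref{nonnbrs} $2a$ times, each time picking one of the vertices it provides and passing to its non-neighbors. There are at least $\delta^i|W|$ choices at step $i$, so $Z(W)\geq y^{2a}\delta^{4a^2}/(2a)!$. Comparing with \eqref{Zupper} gives $y\leq 8a^2\delta^{-4a}\leq\delta^{-5a}$, as claimed.

Now \eqref{outcome} and \eqref{Zupper}, together with $\delta\geq\eps^2$, give
$$\eps^{-1000C^2}=d\lambda\leq 24C\delta^{-5a^2}\leq 24C\eps^{-810C^2},$$
which is false.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We now derive Theorem~\ref{main2} from Theorem~\ref{biclique}. If all edges between $X$ and $Y$ have one color, then in every other color the independence numbers of $X$ and $Y$ add up. We iterate this doubling and follow all colors at once, a device used for the blocks of Gallai colorings by Fox--Grinshpun--Pach \cite{fgp} and Wagner \cite{wagner}. Our pairs are only almost monochromatic, so we need many disjoint independent sets on each side.

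Fix an $r$-coloring of a complete graph. For a vertex set $U$, a color $c$ and a positive integer $m$, let $b_c(U,m)$ be the largest number of vertices covered by $\lfloor |U|/m\rfloor$ disjoint subsets of $U$, each missing color $c$ and having at most $m$ elements. Empty subsets are allowed. Put
$$b(U,m)=\frac1r\sum_c b_c(U,m).$$
For disjoint $U$ and $U'$ we have $b(U\cup U',m)\geq b(U,m)+b(U',m)$.

\begin{lemma}\label{greedy}
If $b(U,m)<|U|/8$, then some color induces, on some set of at least $|U|/4$ vertices of $U$, a graph $G$ with maximum degree at most $4|U|/r$ and $\alpha(G)<m$.
\end{lemma}

\begin{proof}
At least $r/2$ colors have at most $|U|^2/r$ edges in $U$. In each such color, at least $|U|/2$ vertices have degree at most $4|U|/r$ in $U$. Remove disjoint independent $m$-sets from these vertices for as long as possible. If this covered at least $|U|/4$ vertices for each such color, we would have $b(U,m)\geq|U|/8$. So for one of them, the vertices that are left induce the required graph.
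\end{proof}

\begin{lemma}\label{double}
Let $X,Y$ be disjoint sets with $|X|=|Y|=\ell m$, where $\ell$ is a positive integer. If all but at most $\eps|X||Y|$ edges between them have color $c_0$, then
$$b(X\cup Y,2m)\geq b(X,m)+b(Y,m)-\frac{1+\eps m}{r}\,|X\cup Y|.$$
\end{lemma}

\begin{proof}
Let $c\neq c_0$, and let $e_c$ be the number of edges of color $c$ between $X$ and $Y$. Take families $X_1,\ldots,X_\ell$ and $Y_1,\ldots,Y_\ell$ attaining $b_c(X,m)$ and $b_c(Y,m)$. For some cyclic shift $s$, the pairs $(X_i,Y_{i+s})$ contain at most $e_c/\ell$ edges of color $c$ in total. Deleting one end of each of these edges from the sets $X_i\cup Y_{i+s}$ shows that
$$b_c(X\cup Y,2m)\geq b_c(X,m)+b_c(Y,m)-e_c/\ell.$$
Sum over $c\neq c_0$, and use $\sum_{c\neq c_0} e_c/\ell\leq\eps m|X|$ and $b_{c_0}(X,m)+b_{c_0}(Y,m)\leq|X\cup Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $r<1000$ or $t>r$ then the bound follows from Theorem~\ref{esthm}, so assume that $r\geq1000$ and $t\leq r$. With $K_0$ and $C_0$ as in Theorem~\ref{biclique}, put
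$$m_j=2^j\lfloor r/20\rfloor,\qquad C_j=2^jC_0,\qquad E_j=\big\lceil e^{K_0C_j\log^2C_j}\big\rceil,\qquad \eta_j=2^{-j}/100.$$
Let $n_0=m_0r$ and $\beta_0=1/8$, and for $j\geq1$ let
$$n_j=n_{j-1}\,rE_j/\eta_j,\qquad \beta_j=\beta_{j-1}-1/r-2\eta_j.$$
Note that $m_j$ divides $n_j$.

\begin{claim}\label{induction}
If $|U|\geq n_j$ then $b(U,m_j)\geq\beta_j|U|$.
\end{claim}

\begin{proof}[Proof of claim:]
For $j=0$ we have $|U|\geq r$. A graph on at least $|U|/4$ vertices with maximum degree at most $4|U|/r$ then has an independent set of size at least $r/20$, so the claim follows from Lemma~\ref{greedy}.

Let $j\geq1$, and suppose that $U'\subseteq U$ satisfies $|U'|\geq\eta_j|U|$ and $b(U',m_j)<|U'|/8$. Lemma~\ref{greedy} gives a monochromatic graph $G$ in $U'$ with maximum degree at most $d=4|U'|/r$ and
$$\alpha(G)<m_j\leq\frac{16m_j}{r}\cdot\frac{|V(G)|}{d}\leq C_j\frac{|V(G)|}{d}.$$
Since $d\geq n_{j-1}E_j$, Theorem~\ref{biclique} gives disjoint $X,Y\subseteq U'$ of size at least $n_{j-1}$ such that all but a $C_j^{-2}$ fraction of the edges between them have one color. By averaging over subsets we may assume that $|X|=|Y|=n_{j-1}$. As $C_j^{-2}m_{j-1}/r\leq\eta_j$, Lemma~\ref{double} and the induction hypothesis yield
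$$b(X\cup Y,m_j)\geq(\beta_{j-1}-1/r-\eta_j)|X\cup Y|.$$

Starting from $U'=U$, remove such sets $X\cup Y$ until $|U'|<\eta_j|U|$ or $b(U',m_j)\geq|U'|/8$. In either case the final set satisfies $b(U',m_j)\geq\beta_{j-1}|U'|-\eta_j|U|$. Adding the contributions of all the pieces proves the claim.
\end{proof}

Let $J$ be least with $m_J\geq16k$. Then $2^J\leq1280t\leq 1280r$, so $J\leq r/25$ and $\beta_J\geq\frac18-\frac1{25}-\frac1{50}>\frac1{16}$. By Claim~\ref{induction}, any $r$-coloring of $K_{n_J}$ has $n_J/m_J$ sets that miss a color and together cover at least $n_J/16$ vertices. One of them has at least $m_J/16\geq k$ vertices. Therefore
$$\log R(k;r)\leq\log n_J=O(J\log r+2^JJ^2)=O(\log t\log r+t\log^2t).$$
\end{proof}

\section{Proof of Theorem \ref{biclique}}

We need two standard facts about relative entropy $\mathrm{KL}$, which is additive over independent coordinates.

\begin{lemma}\label{KL}
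The relative entropy of the Poisson distribution of mean $a\geq0$ with respect to that of mean $b>0$ is $a\log(a/b)-a+b$, where $0\log0=0$. If $P,Q$ are probability measures and $Q(\mathcal E)\geq1/2$, then $P(\mathcal E)\geq\frac14e^{-2\,\mathrm{KL}(Q\|P)}$.
\end{lemma}

The first fact is a direct calculation. The second follows from the data processing inequality, which gives $\mathrm{KL}(Q\|P)\geq Q(\mathcal E)\log(1/P(\mathcal E))-\log2$.

\begin{proof}[Proof of Theorem \ref{biclique}]
We take $C_0$ large enough for all the estimates below. Put
$$L=800\,C\log C,\qquad\tau=20\log L,\qquad\lambda=Le^L/d.$$
Then $20\tau C\leq L$. Choose $K_0$ so that $6\tau L\leq K_0C\log^2C$ for all $C\geq C_0$. In particular $d\geq e^{6\tau L}$ and $\lambda\leq1$.

For an induced subgraph $H$ of $G$ and non-negative weights $w$ on $V(H)$, let
$$F(w)=\sum_{v}w_v\Big(1+\log\frac{\lambda}{w_v}\Big)-\sum_{uv\in E(H)}w_uw_v,$$
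and let $\Phi(H)$ be the maximum of $F$. We write $w(A)=\sum_{v\in A}w_v$, and neighborhoods are taken in $H$. The maximum is attained, because $F(w)\to-\infty$ as $\max_v w_v\to\infty$. A maximizer has positive coordinates, because the partial derivatives are $+\infty$ at zero. Differentiating, we see that it satisfies
\begin{equation}\label{wstat}
w_v=\lambda e^{-w(N(v))},\qquad\Phi(H)=\sum_v\lambda e^{-w(N(v))}\Big(1+\frac{w(N(v))}2\Big).
\end{equation}

The constant weight $L/d$ shows that $\Phi(G)\geq nL^2/(2d)$. Starting from $G$, repeatedly delete a closed neighborhood $N[x]$ whose deletion lowers $\Phi$ by at most $5\tau L$. The chosen vertices $x$ form an independent set, so the total loss is at most $5\tau L\cdot Cn/d\leq nL^2/(4d)$. We end with a graph $H$ such that $\Phi(H)\geq nL^2/(4d)$ and
\begin{equation}\label{expensive}
\Phi(H-N[x])<\Phi(H)-5\tau L\quad\text{for all }x\in V(H).
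\end{equation}

From now on we work in $H$, with a fixed maximizer $w$. Let $T=\{x:w(N(x))\leq3L\}$. The function $(1+s/2)e^{-s}$ is decreasing for $s\geq0$. Hence every vertex contributes at most $\lambda$ to the sum in \eqref{wstat}, and the vertices outside $T$ contribute at most $n/d$ in total. It follows that
\begin{equation}\label{Tlarge}
|T|\geq\frac{(L^2/4-1)n}{d\lambda}\geq ne^{-L}.
\end{equation}

Let $J=(J_v)_{v\in V(H)}$ have independent Poisson coordinates with means $w_v$, and denote its law by $\P$. For $u\in V(H)$ put
$$Y(u,J)=\{y\in N(u):J_v=0\text{ for all }v\in N(y)\}.$$
Call $(u,J)$ \emph{good for $x$} if
$$|Y(u,J)|\geq1/\lambda\qquad\text{and}\qquad|Y(u,J)\setminus N[x]|\leq|Y(u,J)|/L^2.$$
We will find one pair $(u,J)$ that is good for many vertices $x$.

Fix $x\in T$ and put $S=N[x]$, so that $w(S)\leq4L$ and $\lambda|S|\leq2Le^L$. For non-negative weights $z$ let
$$D(z)=\sum_v\Big(z_v\log\frac{z_v}{w_v}-z_v+w_v\Big).$$
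This function is convex and non-negative, and $D(w)=0$. Let $z$ maximize $F(z)-D(z)-\tau z(S)$. As before, a maximizer exists and has positive coordinates. Comparing with $w$ gives
\begin{equation}\label{budget}
\big(F(w)-F(z)\big)+D(z)+\tau z(S)\leq\tau w(S)\leq4\tau L,
\end{equation}
and all three terms on the left are non-negative. Differentiating in $z_v$ gives
\begin{equation}\label{zstat}
\log\frac{\lambda}{z_v}-z(N(v))=\log\frac{z_v}{w_v}+\tau1_S(v).
\end{equation}
Put $\bar w=(w+z)/2$ and $\ell_v=\bar w(N(v))$. By \eqref{wstat}, equation \eqref{zstat} can be rewritten as
\begin{equation}\label{key}
\lambda e^{-\ell_v}=\begin{cases}z_v&\text{if }v\notin S,\\ L^{10}z_v&\text{if }v\in S.\end{cases}
\end{equation}
Finally let $A=\{v\in S:\ell_v\leq2L\}$ and $\sigma=\sum_{uv\in E(H[A])}z_uz_v$.

\begin{claim}\label{mass}
We have $1/2\leq z(A)\leq4L$ and $\sigma\geq L^{-2}$.
\end{claim}

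\begin{proof}[Proof of claim:]
The upper bound on $z(A)$ is part of \eqref{budget}. Suppose that $z(S)<1$. Setting $z$ to zero on $S$ lowers $F$ by at most
$$\sum_{v\in S}z_v\Big(1+\log\frac\lambda{z_v}\Big)\leq z(S)\Big(1+\log\frac{2Le^L}{z(S)}\Big)\leq1+\log(2Le^L)\leq2L.$$
Here the first inequality is Jensen's, and the second holds because $s(1+\log(B/s))$ increases on $(0,B]$. With \eqref{budget} we get $\Phi(H-S)\geq\Phi(H)-4\tau L-2L$, contrary to \eqref{expensive}. So $z(S)\geq1$. By \eqref{key} we have $z(S\setminus A)\leq\lambda|S|e^{-2L}\leq1/2$, and hence $z(A)\geq1/2$.

Next let $z'$ be obtained from $z$ by multiplying the weights on $A$ by $s=L^2$. Expanding $F$ and using \eqref{zstat}, we have
$$F(z')-F(z)=\sum_{v\in A}z_v\Big((s-1)\Big(1+\tau+\log\frac{z_v}{w_v}\Big)-s\log s\Big)-(s-1)^2\sigma.$$
By Jensen's inequality,
$$\sum_{v\in A}z_v\log\frac{z_v}{w_v}\geq z(A)\log\frac{z(A)}{w(A)}\geq-z(A)\log(8L).$$
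Thus $F(z')-F(z)\geq z(A)s\tau/2-s^2\sigma$. On the other hand, $F(z')-F(z)\leq F(w)-F(z)\leq4\tau L$. So $L^4\sigma\geq\tau(L^2/4-4L)\geq L^2$.
\end{proof}

\begin{claim}\label{manygood}
We have $\sum_u\P\big((u,J)\text{ is good for }x\big)\geq de^{-2L-5\tau L}$.
\end{claim}

\begin{proof}[Proof of claim:]
Let $\P_x$ be the law under which the $J_v$ are independent Poisson variables with means $\bar w_v$. Under $\P_x$, a neighbor $y$ of $u$ lies in $Y(u,J)$ with probability $e^{-\ell_y}$. So for $u\in A$, equation \eqref{key} gives
\begin{equation}\label{leak}
\lambda\,\E_x|Y(u,J)\setminus S|=z(N(u)\setminus S)\leq2\ell_u\leq4L.
\end{equation}

Define a law $\Q$ on triples $(u,y,J)$ as follows. First pick an ordered pair $(u,y)$ of adjacent vertices of $A$ with probability $z_uz_y/(2\sigma)$. Then sample $J$ from $\P_x$, conditioned to vanish on $N(y)$. By \eqref{key} we have $z_ye^{\ell_y}=\lambda L^{-10}$ for $y\in A$. Summing over $y$, we find that for $u\in A$,
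$$\Q(u,J)=\frac{z_u\,\P_x(J)}{2\sigma L^{10}}\cdot\lambda|Y(u,J)\cap A|.$$
If $(u,J)$ is not good for $x$, then $\lambda|Y(u,J)|\leq1+L^2\lambda|Y(u,J)\setminus S|$. Therefore, by \eqref{leak} and Claim~\ref{mass},
$$\Q\big((u,J)\text{ is not good for }x\big)\leq\frac{z(A)(1+4L^3)}{2\sigma L^{10}}\leq\frac{10}{L^4}\leq\frac14.$$

Call $(u,y)$ \emph{useful} if, conditionally on $(u,y)$, the pair $(u,J)$ is good for $x$ with $\Q$-probability at least $1/2$. By Markov's inequality, $(u,y)$ is useful with probability at least $1/2$. Any given vertex $u$ is picked with probability at most $z_uz(A)/(2\sigma)\leq2L^3\lambda$. So at least $1/(4L^3\lambda)\geq de^{-2L}$ vertices $u$ occur as the first member of a useful pair.

Fix a useful pair $(u,y)$. Conditionally on it, the $J_v$ are independent Poisson variables, with mean $0$ on $N(y)$ and mean $\bar w_v$ elsewhere. By Lemma~\ref{KL}, the convexity of $D$ and \eqref{budget}, the relative entropy of this law with respect to $\P$ is at most
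$$D(\bar w)+w(N(y))\leq D(z)/2+2\ell_y\leq2\tau L+4L.$$
The second part of Lemma~\ref{KL} now gives $\P((u,J)\text{ is good for }x)\geq\frac14e^{-4\tau L-8L}\geq e^{-5\tau L}$, and the claim follows.
\end{proof}

Neither the law $\P$ nor the sets $Y(u,J)$ depend on $x$. Sum Claim~\ref{manygood} over $x\in T$, use \eqref{Tlarge}, and average over the at most $n$ choices of $u$. This gives a pair $(u,J)$ that is good for at least $de^{-3L-5\tau L}\geq de^{-6\tau L}$ vertices.

Let $X$ consist of $\lceil de^{-6\tau L}\rceil$ of these vertices, and put $Y=Y(u,J)\setminus X$. Since $|Y(u,J)|\geq1/\lambda\geq2|X|$, we have $|Y|\geq|Y(u,J)|/2\geq|X|$. Every vertex of $X$ has at most $|Y(u,J)|/L^2\leq2|Y|/L^2\leq|Y|/C^2$ non-neighbors in $Y$. So $X$ and $Y$ are as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aegm} N. Alon, P. Erd\H{o}s, D. S. Gunderson and M. Molloy, A Ramsey-type problem and the Tur\'an numbers, \emph{J. Graph Theory} 40 (2002).

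\bibitem{acmmm} L. Arag\~ao, M. Collares, J. P. Marciano, T. Martins and R. Morris, A lower bound for set-coloring Ramsey numbers, \emph{Random Structures Algorithms} 64 (2024).

\bibitem{bgg} N. Bansal, A. Gupta and G. Guruganesh, On the Lov\'asz theta function for independent sets in sparse graphs, \emph{SIAM J. Comput.} 47 (2018).

\bibitem{cfhmsv} D. Conlon, J. Fox, X. He, D. Mubayi, A. Suk and J. Verstra\"ete, Set-coloring Ramsey numbers via codes, \emph{Studia Sci. Math. Hungar.} 61 (2024).

\bibitem{djpr} E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem{ehr} P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965).

\bibitem{es} P. Erd\H{o}s and E. Szemer\'edi, On a Ramsey type theorem, \emph{Period. Math. Hungar.} 2 (1972).

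\bibitem{fgp} J. Fox, A. Grinshpun and J. Pach, The Erd\H{o}s--Hajnal conjecture for rainbow triangles, \emph{J. Combin. Theory Ser. B} 111 (2015).

\bibitem{drc} J. Fox and B. Sudakov, Dependent random choice, \emph{Random Structures Algorithms} 38 (2011).

\bibitem{openai} OpenAI, A logarithmic independence bound for clique-free graphs, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{shearer} J. B. Shearer, On the independence number of sparse graphs, \emph{Random Structures Algorithms} 7 (1995).

\bibitem{wagner} A. Z. Wagner, Large subgraphs in rainbow-triangle free colorings, \emph{J. Graph Theory} 86 (2017).

\end{thebibliography}

\end{document}
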